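\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bE{{\mathbb{E}}}
\def\bP{{\mathbb{P}}}
\def\bR{{\mathbb{R}}}
\def\cD{{\mathcal{D}}}
\def\cL{{\mathcal{L}}}
\def\cS{{\mathcal{S}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Domains of attraction of quasi-stationary distributions]{Domains of Attraction of Quasi-Stationary Distributions for One-Dimensional Diffusions and Birth and Death Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a one-dimensional diffusion or a birth and death process, killed at one boundary point, the other being natural. For every non-minimal quasi-stationary distribution of $X$, we give a necessary and sufficient condition on the tail of an initial distribution for it to lie in the domain of attraction. No regularity of the coefficients is assumed. We do the same for the minimal quasi-stationary distribution when there is a spectral gap, or when the variance of the lifetime is comparable to its mean.
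\end{abstract}

\maketitle

\section{Introduction}
Let $X=(X_t,\bP_x,\zeta)$ be a regular diffusion on $(0,\infty)$ or an irreducible birth and death process on $\{1,2,\dots\}$. We suppose that $X$ reaches $0$ almost surely and that its lifetime $\zeta$ is the hitting time of $0$. The process is symmetric with respect to its speed measure $m$. For an initial distribution $\mu$, put
$$
\mu_t(B)=\bP_\mu(X_t\in B\,|\,t<\zeta),\qquad \bar\mu(x)=\mu([x,\infty)).
$$
A {\it quasi-stationary distribution} (QSD) is a probability measure $\nu$ with $\nu_t=\nu$ for all $t$. Its {\it domain of attraction} $\cD(\nu)$ consists of those $\mu$ for which $\mu_t\to\nu$ weakly as $t\to\infty$.

Takeda \cite{T} proved that an explosive, irreducible, strong Feller symmetric Markov process with a tightness property has exactly one QSD. For one-dimensional diffusions, tightness means that there is no natural boundary \cite[Example 3.1]{T}. For convergence to the QSD in that case, see \cite{CCLMM}, \cite{CV}. In this paper we treat the remaining case, in which $\infty$ is a natural boundary. Let $\lambda_0$ be the bottom of the spectrum in $L^2(m)$. There is no QSD if $\lambda_0=0$. If $\lambda_0>0$, the QSDs form a family $\nu_\lambda$, $0<\lambda\le\lambda_0$, indexed by the rate in $\bP_{\nu_\lambda}(t<\zeta)=e^{-\lambda t}$, and $\nu_{\lambda_0}$ is called {\it minimal} (\cite{Ma}, \cite{vD}, \cite{CMS}, \cite{Y}). Point masses are attracted to $\nu_{\lambda_0}$. The {\it domain of attraction problem} asks which initial distributions are attracted to which $\nu_\lambda$ (see \cite{vD}, \cite{vDP}, \cite{CMS}).

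As far as we know, answers for $\lambda<\lambda_0$ have been available only for explicitly solvable models. For Brownian motion with constant drift, sufficient conditions involve the exponential decay rate of $\mu$ (\cite{MPS}, \cite{LB}). For the Ornstein--Uhlenbeck process they involve regular variation (\cite{LS}), as in the result of \cite{RV} for branching processes; see \cite{Li} for branching in a random environment. The closest work is Yamato \cite{Y}. He reduced the problem for diffusions to the tail behavior of $\zeta$ under $\bP_\mu$, and derived from this a sufficient condition on $\mu$ for Kummer diffusions.

Our main result (Theorem \ref{main}) solves the problem for every $X$ and every $0<\lambda<\lambda_0$: {\it $\mu\in\cD(\nu_\lambda)$ if and only if
\begin{equation}\label{crit}
\bar\mu(x)=\bar\nu_\lambda(x)\;\ell\big(e^{a(x)}\big)\;e^{o(v(x))},\qquad x\to\infty,
\end{equation}
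for some slowly varying function $\ell$, where}
$$
a(x)=\bE_x(\zeta),\qquad v(x)={\rm Var}_x(\zeta).
$$
The convergence then holds in total variation. The functions $a$ and $v$ are explicit integrals of $m$; see (\ref{av}). The same condition, with $\bar\nu_\lambda$ replaced by $1$, characterizes the escape of $\mu_t$ to infinity.

The numbers $a(\infty)$ and $v(\infty)$ are the trace and the squared Hilbert--Schmidt norm of the Green operator, and the tight case is the one of finite trace. If the Green operator is Hilbert--Schmidt, (\ref{crit}) is a condition of regular variation. If $v$ is comparable to $a$, it only says that $\log\bar\mu\sim\log\bar\nu_\lambda$ (Corollary \ref{ext}). The two solvable diffusions above are thus the extreme cases. Between them lies $dX_t=dB_t-cX_t^\alpha dt$, $0<\alpha<1$, for which the nature of the domains changes at $\alpha=1/3$ (Example \ref{power}).

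For the minimal QSD we prove the following (Theorem \ref{minimal}). If $\lambda_0$ is isolated in the spectrum, with ground state $\phi_0$, then $\mu\in\cD(\nu_{\lambda_0})$ if and only if
$$
\int\phi_0(x\wedge y)\,\mu(dy)=\ell\big(e^{a(x)}\big)\,e^{o(v(x))}
$$
for some slowly varying $\ell$. If $v$ is comparable to $a$, then $\mu\in\cD(\nu_{\lambda_0})$ if and only if $\bE_\mu(e^{\theta\zeta})<\infty$ for all $\theta<\lambda_0$. Both hypotheses can fail only for strongly oscillating speed measures. In that case our criterion for the minimal QSD is only implicit (Remark \ref{left}).

The proof rests on the decomposition of passage times into exponential variables, due to Kent \cite{Ke} and Yamazato \cite{Yz}. It implies that exponential tilting changes the mean and the variance of all passage times by bounded factors only, however irregular $m$ is. If $v(\infty)=\infty$, we deduce that each starting point $x$ produces at time $t$ approximately one QSD, whose rate is a saddle point (Theorem \ref{moving}). We then locate the starting points of the surviving paths. If $v(\infty)<\infty$, we use Wiener's Tauberian theorem, in the way it is used for inverse problems of regular variation (cf. \cite{BGT}, \cite{JMRS}).

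\section{Properties of the lifetime}
In this section we fix the setting and reduce the problem to one on the lifetime. Our statements do not depend on the choice of coordinate, so we use the natural scale. The state space $E$ is then $(0,\infty)$, or a sequence of positive numbers increasing to $\infty$ (the {\it discrete case}). The speed measure $m$ is a Radon measure on $(0,\infty)$ with support $E$, and the generator is $\frac{d}{dm}\frac{d}{dx}$ with killing at $0$. We assume throughout:

\medskip
{\bf (I) (Accessibility of $0$)} \ $\int_{(0,1]}x\,dm<\infty$.

\smallskip
{\bf (II) (Existence of QSDs)} \ $\lambda_0>0$.

\smallskip
{\bf (III) (Natural boundary)} \ $\int_{(1,\infty)}x\,dm=\infty$.

\medskip
\noindent
Let $\sigma_x$ be the hitting time of $x$, with $\sigma_0=\zeta$. For $b\in E$, let $X^{(b)}$ be the process on $E\cap(b,\infty)$ killed at $b$. After a translation it satisfies (I)--(III), and the bottom of its spectrum is at least $\lambda_0$. Since $X$ skips no state, $\bP_x(t<\zeta)$ is non-decreasing in $x$.

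Put $g_\theta(x)=\bE_x(e^{\theta\zeta})$, and define $\psi_\theta$ by
$$
\psi_\theta(x)=x-\theta\int_{(0,x)}(x-y)\psi_\theta(y)\,m(dy).
$$
In the discrete case $g_\theta$ is interpolated linearly, with $g_\theta(0)=1$. We use the following classical facts. See \cite{IM}, \cite{KW} for (F1) and (F2), and \cite{vD}, \cite{CMS}, \cite{Y} for (F3).

\smallskip
{\bf (F1)} $X$ is strong Feller and has a continuous symmetric transition density $p_t(x,y)$ with respect to $m$. The function $t\mapsto p_t(x,x)$ is the Laplace transform of a measure whose support has minimum $\lambda_0$. For $s\ge0$, the functions $\psi_{-s}$ and $g_{-s}$ solve $du'=su\,dm$ and have Wronskian $1$, and
$$
G_s(x,y):=\int_0^\infty e^{-st}p_t(x,y)dt=\psi_{-s}(x\wedge y)\,g_{-s}(x\vee y),\qquad G_0(x,y)=x\wedge y.
$$

{\bf (F2)} $\psi_\theta(x)=x\prod_j(1-\theta/\alpha_j)$, where the $\alpha_j>0$ are the Dirichlet eigenvalues on $(0,x)$ and $\sum_j1/\alpha_j<\infty$.

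\smallskip
{\bf (F3)} For $0<\lambda\le\lambda_0$ the function $\psi_\lambda$ is strictly positive, and $\nu_\lambda=\lambda\psi_\lambda m$ is a QSD with $\bP_{\nu_\lambda}(t<\zeta)=e^{-\lambda t}$. There are no other QSDs.

\medskip
We call a locally bounded Borel function $w$ on $[0,\infty)$ {\it flat} if $w(t+s)-w(t)\to0$ as $t\to\infty$ for every $s$. This means that $u\mapsto e^{w(\log u)}$ is slowly varying. The uniform convergence theorem \cite[Theorem 1.2.1]{BGT} gives, for each $\delta>0$ and all large $t$,
\begin{equation}\label{potter}
|w(s)-w(t)|\le\delta(1+|s-t|),\qquad \forall s\ge0.
\end{equation}
Let $\cL(\lambda)$ be the class of functions which equal $e^{w(t)-\lambda t}$ for large $t$, with $w$ flat. A positive monotone function $F$ is in $\cL(\lambda)$ if and only if $F(t+s)/F(t)\to e^{-\lambda s}$ for all $s$.

The decomposition in the next lemma is the one of \cite{Ke}, \cite{Yz}.

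\begin{lem}\label{dec}
Under $\bP_x$, the lifetime has the law of an independent sum $A+B$. Here $A$ is a sum of independent exponential variables with rates $\alpha_j>\lambda_0$, and $B$ is a mixture of exponential variables with rates in $[\lambda_0,\infty)$. The function $t\mapsto\bP_x(t<\zeta)$ is in $\cL(\lambda_0)$. If $\lambda_0$ is an eigenvalue, then $e^{\lambda_0t}\bP_x(t<\zeta)$ has a limit in $(0,\infty)$.
\end{lem}

\begin{proof}
By (F1),
$$
\bE_x(e^{-s\zeta})=\frac{x}{\psi_{-s}(x)}\cdot\frac{G_s(x,x)}{x}.
$$
By (F2) the first factor is the Laplace transform of $A$, and $\min_j\alpha_j>\lambda_0$ by (F3). The second factor corresponds to the density $p_t(x,x)/x$. Hence $P(B>t)=\int e^{-rt}\beta(dr)$ for a probability measure $\beta$ whose support has minimum $\lambda_0$. This tail is in $\cL(\lambda_0)$. If $\lambda_0$ is an eigenvalue, then $\beta(\{\lambda_0\})>0$, because the ground state is strictly positive. Since $A$ has an exponential moment of order larger than $\lambda_0$, dominated convergence and (\ref{potter}) give
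$$
P(A+B>t)\sim E(e^{\lambda_0A})P(B>t),
$$
which is Breiman's lemma \cite{Br}. Both assertions on the tail follow.
\end{proof}

In particular $g_\theta$ is finite for $\theta<\lambda_0$. We have $a=G_01$ and $v=2G_0a-a^2$. Thus $a'=\bar m$ and $v'(x)=2\int_{(x,\infty)}(a(y)-a(x))m(dy)$ a.e., and Fubini's theorem yields
\begin{equation}\label{av}
a(x)=\int_0^x\bar m(y)dy,\qquad v(x)=2\int_0^\infty(x\wedge y)\,\bar m(y)^2dy.
\end{equation}
Both functions are continuous and strictly increasing, and they vanish at $0$. Moreover
$$
a(\infty)=\int G_0(x,x)\,dm=\infty,\qquad v(\infty)=\iint G_0(x,y)^2\,dm\,dm.
$$

\begin{lem}\label{cum}
For $x<y$ in $E\cup\{0\}$ there is a measure $\xi_{x,y}$ on $[\lambda_0,\infty)$ such that
\begin{equation}\label{rep}
\bE_y(e^{z\sigma_x})=e^{\Lambda_{x,y}(z)},\quad \Lambda_{x,y}(z)=\int\Big(\frac1{r-z}-\frac1r\Big)\xi_{x,y}(dr),\quad {\rm Re}\,z<\lambda_0,
\end{equation}
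and $\xi_{0,y}=\xi_{0,x}+\xi_{x,y}$. Write $\Lambda_x=\Lambda_{0,x}$. Uniformly in $x<y$, $u\in\bR$ and $\theta$ in a compact subset of $[0,\lambda_0)$,
\begin{gather}
\Lambda_{x,y}'(\theta)\asymp a(y)-a(x),\qquad \Lambda_{x,y}''(\theta)\asymp v(y)-v(x)\le C(a(y)-a(x)),\label{c1}\\
|\Lambda_x'''(\theta+iu)|\le Cv(x),\label{c2}
\end{gather}
and, for all large $x$,
\begin{equation}\label{c3}
\big|e^{\Lambda_x(\theta+iu)-\Lambda_x(\theta)}\big|\le\frac{C}{1+u^2}\,e^{-cv(x)(u^2\wedge1)}.
\end{equation}
In the discrete case, consecutive states $x<y$ satisfy
\begin{equation}\label{gap}
a(y)-a(x)\le\lambda_0^{-1}\wedge\sqrt{v(y)-v(x)}.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{dec} to $X^{(x)}$, where $X^{(0)}=X$. An exponential variable with rate $\alpha$ has the representation (\ref{rep}) with $\xi=1_{[\alpha,\infty)}dr$. By Steutel's theorem \cite[Theorem 9.5]{SSV}, a mixture of exponential variables has it for $z\le0$, with a measure on $(0,\infty)$ whose density lies between $0$ and $1$. Hence $\sigma_x$ is infinitely divisible, with L\'evy density $s\mapsto\int e^{-rs}\xi_{x,y}(dr)$. It has exponential moments of all orders less than $\lambda_0$. Therefore $\xi_{x,y}$ is carried by $[\lambda_0,\infty)$, and (\ref{rep}) extends to ${\rm Re}\,z<\lambda_0$. The additivity follows from the strong Markov property and the uniqueness of the L\'evy measure.

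For $n\ge1$ we have $\Lambda^{(n)}_{x,y}(z)=n!\int(r-z)^{-n-1}d\xi_{x,y}$, and $r-\theta\asymp r\geq\lambda_0$ on the support. This gives (\ref{c1}) and (\ref{c2}). It also gives
$$
\Lambda_{x,y}(\theta)-{\rm Re}\,\Lambda_{x,y}(\theta+iu)=\int\frac{u^2\,\xi_{x,y}(dr)}{(r-\theta)((r-\theta)^2+u^2)}\ge c(v(y)-v(x))(u^2\wedge1).
$$
Fix $b$ such that $A$ has at least two summands under $\bP_b$. Then $|e^{\Lambda_b(\theta+iu)}|\le C/(1+u^2)$, and (\ref{c3}) follows from $\Lambda_x=\Lambda_b+\Lambda_{b,x}$.

For consecutive states the product in (F2) for $X^{(x)}$ is empty. So $\sigma_x$ is a mixture of exponential variables with rates at least $\lambda_0$. Its mean is at most $1/\lambda_0$, and at most its standard deviation.
\end{proof}

We write $a_\theta(x)=\Lambda_x'(\theta)$ for the tilted mean. It is strictly increasing in $x$ and in $\theta$, and $a_0=a$. For $t,s\geq 0$ put
$$
r_x(t,s)=\bP_x(t+s<\zeta\,|\,t<\zeta).
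$$

\begin{lem}\label{mono}
The function $r_x(t,s)$ is non-decreasing in $x$.
\end{lem}

\begin{proof}
We use the switching argument of Karlin and McGregor \cite{KM}. Run independent copies from $x<y$, with lifetimes $\zeta$ and $\zeta'$. On $\{t<\zeta'\le t+s<\zeta\}$ the paths meet while both are alive. Exchanging them after the first meeting preserves the joint law and exchanges the lifetimes. Hence
$$
P(t<\zeta'\le t+s<\zeta)\le P(t<\zeta\le t+s<\zeta').
$$
Adding $P(t+s<\zeta\wedge\zeta')$ to both sides, we obtain
$$
\bP_x(t+s<\zeta)\,\bP_y(t<\zeta)\le\bP_x(t<\zeta)\,\bP_y(t+s<\zeta). \qedhere
$$
\end{proof}

The next property was studied by Rogers \cite{Ro} and is called first hitting uniqueness in \cite{Y}. We give a proof which is valid for every $m$.

\begin{lem}\label{uniq}
The law of $\zeta$ under $\bP_\mu$ determines $\mu$.
\end{lem}

\begin{proof}
Let $\eta$ be a finite signed measure on $E$ with $\int g_{-s}d\eta=0$ for all $s\ge0$. Fix $x\in E$ and put $U(s)=\int G_s(x,y)\eta(dy)$. This function is analytic on ${\rm Re}\,s>0$, continuous and bounded by $x|\eta|(E)$ on ${\rm Re}\,s\ge0$, and tends to $0$ as $s\to+\infty$. For $s\ge0$, subtracting $\psi_{-s}(x)\int g_{-s}d\eta=0$ gives
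$$
U(s)=-\int_{(0,x)}k_s(y)\,\eta(dy),\qquad k_s(y)=\psi_{-s}(x)g_{-s}(y)-\psi_{-s}(y)g_{-s}(x).
$$
The function $k_s$ solves $dk'=sk\,dm$ with $k(x)=0$ and $k'(x-)=-1$. Hence
$$
k_s(y)=x-y+\sum_{n\ge1}s^n\int_{y<z_1<\dots<z_n<x}(z_1-y)(z_2-z_1)\cdots(x-z_n)\prod_{i=1}^n m(dz_i).
$$
Let $0<\delta<x$, $\epsilon=\int_{(0,\delta]}z\,dm$ and $M=m((\delta,x))$. Suppose that exactly $j$ of the points $z_i$ lie in $(0,\delta]$. We bound the first $j$ factors by $z_1,\dots,z_j$, the product of the next $l=n-j$ factors by $x^l/l!$, and the last factor by $x$. For complex $s$ this gives
$$
|k_s(y)|\le x\sum_{j,l\ge0}\frac{(\epsilon|s|)^j}{j!}\frac{(xM|s|)^l}{(l!)^2}\le x\exp\big(\epsilon|s|+2\sqrt{xM|s|}\big).
$$
By (I), $\epsilon\to0$ as $\delta\to0$. Thus $U$ extends to an entire function of exponential type zero, bounded on the imaginary axis. By the Phragm\'en--Lindel\"of theorem it is constant, and so $U\equiv0$. Taking $s=0$, we see that $\int(x\wedge y)\eta(dy)=0$ for $x\in E$, and by linear interpolation for all $x>0$. Differentiating twice gives $\eta=0$.
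\end{proof}

\begin{lem}\label{seq}
Let $0\le\lambda\le\lambda_0$, and let $\eta^n$ be probability measures with $\bP_{\eta^n}(s<\zeta)\to e^{-\lambda s}$ for all $s>0$. If $\lambda=0$, then $\eta^n((0,R])\to0$ for every $R$. If $\lambda>0$, then $\bP_{\eta^n}(X_1\in\cdot\,|\,1<\zeta)\to\nu_\lambda$ in total variation.
\end{lem}

\begin{proof}
For $y\in E$,
$$
\eta^n((0,y])\,\bP_y(\zeta\le s)\le\bP_{\eta^n}(\zeta\le s),\qquad \eta^n([y,\infty))\,\bP_y(s<\zeta)\le\bP_{\eta^n}(s<\zeta).
$$
The first inequality settles the case $\lambda=0$. Let $\lambda>0$. Since $v\le Ca$ and $a(\infty)=\infty$, Chebyshev's inequality gives
\begin{equation}\label{remote}
\lim_{y\to\infty}\bP_y(s<\zeta)=1.
\end{equation}
In the diffusion case we also have $\bP_y(s<\zeta)\le a(y)/s\to0$ as $y\to0$. The two inequalities, with $s$ small and $s$ large respectively, now show that $\{\eta^n\}$ is tight in $E$. Any limit point $\eta$ satisfies $\int g_{-s}d\eta=\lambda/(\lambda+s)$, so $\eta=\nu_\lambda$ by Lemma \ref{uniq}. Consequently
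$$
\liminf_{n\to\infty}\int p_1(x,y)\eta^n(dx)\ge\int p_1(x,y)\nu_\lambda(dx),\qquad y\in E.
$$
The $m$-integrals of the functions on the left converge to $e^{-\lambda}$, which is the $m$-integral of the right-hand side. Scheff\'e's argument gives convergence in $L^1(m)$.
\end{proof}

From now on we write $F(t)=\bP_\mu(t<\zeta)$. We say that $\mu_t$ {\it escapes} if $\mu_t((0,R])\to0$ for every $R$. The following is Yamato's reduction \cite{Y}, in the form we need.

\begin{prop}\label{red}
For $0<\lambda\le\lambda_0$, we have $\mu\in\cD(\nu_\lambda)$ if and only if $F\in\cL(\lambda)$, and then $\mu_t\to\nu_\lambda$ in total variation. Moreover, $\mu_t$ escapes if and only if $F\in\cL(0)$.
\end{prop}

\begin{proof}
We have $F(t+s)/F(t)=\int\bP_x(s<\zeta)\mu_t(dx)$. The ``only if'' parts follow from the strong Feller property and (\ref{remote}). The rest is Lemma \ref{seq}.
\end{proof}

\section{Domains of attraction}
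In this section we translate the condition $F\in\cL(\lambda)$ into a condition on $\mu$. Let $\cS$ be the class of functions $f$ on $E$, positive for large $x$, such that
$$
\log f(x)=w(a(x))+o(v(x)),\qquad x\to\infty,
$$
for some flat $w$. Thus (\ref{crit}) says that $\bar\mu/\bar\nu_\lambda\in\cS$. The class $\cS$ is closed under products and quotients. By (\ref{c1}), $a_\theta$ is an increasing bi-Lipschitz function of $a$. Hence $\cS$ does not change if $a$ is replaced by $a_\theta$, $0\le\theta<\lambda_0$.

For $t>0$ and $0\le\theta<\lambda_0$, define
$$
x_\theta(t)=\min\{x\in E: a_\theta(x)\ge t\},\qquad \Theta(x,t)=\sup\{\theta\in[0,\lambda_0):a_\theta(x)<t\},
$$
with $\sup\emptyset=0$. Thus $\Theta(x,t)$ is the saddle point of $\Lambda_x(\theta)-\theta t$, restricted to $[0,\lambda_0]$. By (\ref{c1}) and (\ref{gap}), $a_\theta(x_\theta(t))=t+O(1)$, locally uniformly in $\theta$.

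The next three lemmas concern the case $v(\infty)=\infty$. The first is an estimate of Bahadur--Rao type \cite{BR}.

\begin{lem}\label{llt}
Suppose $v(\infty)=\infty$. Let $x\to\infty$ and $t=a_\theta(x)+O(1)$. If $0<\theta<\lambda_0$, then
$$
\bP_x(t<\zeta)\sim\frac{g_\theta(x)e^{-\theta t}}{\theta\sqrt{2\pi\Lambda''_x(\theta)}},\qquad\text{and hence}\quad r_x(t,s)\to e^{-\theta s}.
$$
If $0\le\theta<\lambda_0$, then $\bP_x(t<\zeta)\ge c\,v(x)^{-1/2}g_\theta(x)e^{-\theta t}$ for large $x$.
\end{lem}

\begin{proof}
Put $\kappa^2=\Lambda''_x(\theta)\asymp v(x)$. Under the probability measure $e^{\theta\zeta}\bP_x/g_\theta(x)$, consider the characteristic function of $(\zeta-a_\theta(x))/\kappa$. By (\ref{c2}) it converges to $e^{-u^2/2}$. By (\ref{c3}) its modulus is at most $Ce^{-cu^2}$ on $|u|\le\kappa$, and has integral at most $C\kappa e^{-cv(x)}$ over $|u|>\kappa$. By Fourier inversion, the tilted density $f_x$ of $\zeta$ satisfies
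$$
\sup_{z\in\bR}\big|\kappa f_x(a_\theta(x)+\kappa z)-(2\pi)^{-1/2}e^{-z^2/2}\big|\to0.
$$
Both assertions follow from $\bP_x(t<\zeta)=g_\theta(x)e^{-\theta t}\int_0^\infty e^{-\theta s}f_x(t+s)ds$.
\end{proof}

\begin{lem}\label{haz}
Suppose $v(\infty)=\infty$. For $b\in E$, $u\in\bR$ and $s\ge0$,
\begin{equation}\label{unif}
\lim_{t\to\infty}\sup_{x\ge b}\big|r_x(t+u,s)-e^{-s\Theta(x,t)}\big|=0.
\end{equation}
For $0\le\lambda\le\lambda_0$, we have $F\in\cL(\lambda)$ if and only if
\begin{equation}\label{conc}
\lim_{t\to\infty}\bP_\mu\big(|\Theta(X_0,t)-\lambda|>\epsilon\,\big|\,t<\zeta\big)=0,\qquad\forall\epsilon>0.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove (\ref{unif}) along sequences $t_n\to\infty$, $y_n\ge b$ for which $\Theta(y_n,t_n)$ has a limit $\lambda\in[0,\lambda_0]$. Put $r_n=r_{y_n}(t_n+u,s)$. If $0<\theta<\lambda$, then $y_n<x_\theta(t_n)$ eventually, so $\limsup r_n\le e^{-\theta s}$ by Lemmas \ref{mono} and \ref{llt}. If $\lambda<\theta<\lambda_0$, then $y_n\ge x_\theta(t_n)$ eventually, so $\liminf r_n\ge e^{-\theta s}$. For $\lambda=0$ the missing upper bound is $r_n\le1$. For $\lambda=\lambda_0$ the missing lower bound is $r_n\ge r_b(t_n+u,s)\to e^{-\lambda_0s}$, by Lemma \ref{dec}. Hence $r_n\to e^{-\lambda s}$.

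Next, $\bP_\mu(X_0<b\,|\,t<\zeta)\le\mu((0,b))/\bar\mu(b)$ for all $t$, and this is as small as we like for a suitable $b\in E$. Therefore (\ref{unif}) gives
$$
\frac{F(t+s)}{F(t)}=\bE_\mu\big(r_{X_0}(t,s)\,\big|\,t<\zeta\big)=\bE_\mu\big(e^{-s\Theta(X_0,t)}\,\big|\,t<\zeta\big)+o(1).
$$
The continuity theorem for Laplace transforms completes the proof.
\end{proof}

Fix $0\le\lambda<\lambda_0$ and put
$$
H(x)=\log\big(\bar\mu(x)g_\lambda(x)\big),\qquad W(t)=\lambda t+\log F(t),\qquad V(t)=v(x_\lambda(t)).
$$
Let $\epsilon>0$ be so small that $\lambda+\epsilon<\lambda_0$, and that $\epsilon<\lambda$ if $\lambda>0$. Define
$$
\Gamma_t=\{x\in E:\ x<x_{\lambda+\epsilon}(t)\ \text{ or }\ x\ge x_{\lambda-\epsilon}(t)\},
$$
where the second alternative is omitted if $\lambda=0$. Outside $\Gamma_t$ we have $|\Theta(x,t)-\lambda|\le\epsilon$. The next lemma needs only an upper bound on $H$, which allows us to use it in both directions of the proof.

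\begin{lem}\label{loc}
Suppose that $v(\infty)=\infty$ and that $H(x)\le w(a_\lambda(x))+o(v(x))$ for a flat $w$. Then there is $c>0$ such that, for large $t$,
$$
\bP_\mu(X_0\in\Gamma_t,\ t<\zeta)\le e^{w(t)-\lambda t-cV(t)}.
$$
\end{lem}

\begin{proof}
The constants here may depend on $\epsilon$. Put $d(x)=|a_\lambda(x)-t|$. In the first alternative, $a_{\lambda+\epsilon}(x)<t$, so $d(x)\ge a_{\lambda+\epsilon}(x)-a_\lambda(x)$. In the second, $a_{\lambda-\epsilon}(x)\ge t$, so $d(x)\ge a_\lambda(x)-a_{\lambda-\epsilon}(x)$. In both cases $v(x)\le Cd(x)$ by (\ref{c1}). Again by (\ref{c1}), $V(t)\le v(x)+C(d(x)+1)$. Since $V(t)\to\infty$, for large $t$ we get
\begin{equation}\label{far}
v(x)+V(t)\le Cd(x),\qquad x\in\Gamma_t.
\end{equation}
We apply Markov's inequality with exponent $\lambda+\eta$ in the first alternative and $\lambda-\eta$ in the second. For a small fixed $\eta\in(0,\epsilon)$, Taylor's formula and (\ref{far}) give
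\begin{equation}\label{chern}
\bP_x(t<\zeta)\le g_\lambda(x)e^{-\lambda t-\eta d(x)+C\eta^2v(x)}\le g_\lambda(x)e^{-\lambda t-\eta d(x)/2},\qquad x\in\Gamma_t.
\end{equation}

For each $\delta>0$ there is $C_\delta$ with $H(x)\le w(a_\lambda(x))+\delta v(x)+C_\delta$ on all of $E$. Taking $\delta$ small and using (\ref{potter}) and (\ref{far}), we obtain for large $t$
\begin{equation}\label{Hb}
H(x)\le w(t)+\eta d(x)/4,\qquad x\in\Gamma_t.
\end{equation}
Split $\Gamma_t$ into the sets $B_n=\{x\in\Gamma_t:n\le a_\lambda(x)-t<n+1\}$, $n\in\mathbb Z$. By (\ref{c1}), the oscillation of $\log g_\lambda=\int_0^\lambda a_\theta\,d\theta$ on $B_n$ is bounded by a constant. Since $\mu(B_n)\le\sup_{B_n}\bar\mu$, it follows that $\int_{B_n}g_\lambda d\mu\le C\sup_{B_n}e^{H}$. By (\ref{far}), $B_n$ is empty unless $|n|\ge c'V(t)$. Hence (\ref{chern}) and (\ref{Hb}) yield
$$
\bP_\mu(X_0\in\Gamma_t,\ t<\zeta)\le Ce^{w(t)-\lambda t}\sum_{|n|\ge c'V(t)}e^{-\eta|n|/4},
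$$
which proves the lemma.
\end{proof}

We can now prove the Tauberian statement behind the main theorem.

\begin{prop}\label{taub}
Let $0\le\lambda<\lambda_0$. Then $F\in\cL(\lambda)$ if and only if $\bar\mu g_\lambda\in\cS$. In this case
\begin{equation}\label{HW}
H(x)=W(a_\lambda(x))+o(v(x)),\qquad x\to\infty.
\end{equation}
\end{prop}

\begin{proof}
{\it Case 1: $v(\infty)=\infty$.} Since $F(t)\ge\bar\mu(x)\bP_x(t<\zeta)$, Lemma \ref{llt} gives
\begin{equation}\label{low}
H(x)\le W(t)+\tfrac12\log v(x)+O(1)\qquad\text{if } x\to\infty,\ t=a_\lambda(x)+O(1).
\end{equation}

Suppose $H=w(a_\lambda)+o(v)$ with $w$ flat. Taking $x=x_\lambda(t)$ in (\ref{low}), we get $F(t)\ge e^{w(t)-\lambda t-o(V(t))}$. By Lemma \ref{loc}, $\bP_\mu(X_0\in\Gamma_t\,|\,t<\zeta)\to0$ for every small $\epsilon$. This implies (\ref{conc}), and so $F\in\cL(\lambda)$.

Conversely, suppose $F\in\cL(\lambda)$, that is, $W$ is flat. Then (\ref{low}) gives the upper bound in (\ref{HW}). So Lemma \ref{loc} applies with $w=W$, and again $\bP_\mu(X_0\in\Gamma_t\,|\,t<\zeta)\to0$. For large $x$ take $t=a_{\lambda+\epsilon}(x)$, so that $x_{\lambda+\epsilon}(t)=x$. Since $t-a_\lambda(x)=O(v(x))$, we have $W(t)=W(a_\lambda(x))+o(v(x))$ by (\ref{potter}).

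If $\lambda=0$, then $F(t)/2\le\bar\mu(x)$, which gives the lower bound in (\ref{HW}). If $\lambda>0$, put $y=x_{\lambda-\epsilon}(t)$. By Markov's inequality,
$$
\tfrac12F(t)\le\int_{[x,y)}\bP_z(t<\zeta)\,\mu(dz)\le\bar\mu(x)g_\lambda(y)e^{-\lambda t}.
$$
With constants independent of small $\epsilon$, (\ref{c1}) gives
\begin{align*}
\log\frac{g_\lambda(y)}{g_\lambda(x)}&\le C\big(a_{\lambda-\epsilon}(y)-a_{\lambda-\epsilon}(x)\big)\\
&\le C\big(1+a_{\lambda+\epsilon}(x)-a_{\lambda-\epsilon}(x)\big)\le C(1+\epsilon v(x)).
\end{align*}
Thus $H(x)\ge W(a_\lambda(x))-C\epsilon v(x)-o(v(x))$. As $\epsilon$ is arbitrary, (\ref{HW}) holds, and $\bar\mu g_\lambda\in\cS$.

\medskip
{\it Case 2: $v(\infty)<\infty$.} The measures $\xi_{0,x}$ increase to a measure $\xi$ with $\int r^{-3}d\xi<\infty$, and
$$
\Lambda_x(z)-za(x)=\int\frac{z^2\,\xi_{0,x}(dr)}{r^2(r-z)}\longrightarrow\int\frac{z^2\,\xi(dr)}{r^2(r-z)},\qquad{\rm Re}\,z<\lambda_0.
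$$
Hence the law of $\zeta-a(x)$ under $\bP_x$ converges to that of a variable $Y$. The function $E(e^{zY})$ is finite and has no zero on ${\rm Re}\,z<\lambda_0$. For real $\theta<\lambda_0$,
\begin{equation}\label{gY}
g_\theta(x)e^{-\theta a(x)}\uparrow E(e^{\theta Y}),\qquad x\to\infty.
\end{equation}
By (\ref{c3}), $Y$ has a density, so the distribution functions converge uniformly.

Put $\Pi(t)=\mu(\{x:a(x)\ge t\})$ for $t\in\bR$, and fix $\lambda<\theta'<\theta<\lambda_0$. Suppose that $\Pi\le CK$ on $[0,\infty)$, where $K(t)=e^{w(t)-\lambda t}$ with $w$ flat. By (\ref{potter}), for large $t$,
\begin{equation}\label{dom}
\Pi(t-u)\le CK(t)\,e^{\theta'(u\vee0)},\qquad u\in\bR.
\end{equation}
We claim that then
\begin{equation}\label{conv}
F(t)=E\big(\Pi(t-Y)\big)+o(K(t)).
\end{equation}
Indeed, the difference of the two main terms is the $\mu$-integral of $\bP_x(t<\zeta)-P(t<a(x)+Y)$. Let $R$ be a positive integer. The set $\{a(x)\ge t-R\}$ contributes $o(\Pi(t-R))=o(K(t))$, by uniform convergence. By Markov's inequality, (\ref{gY}) and (\ref{dom}), its complement contributes at most
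$$
C\sum_{n\ge R}e^{-\theta n}\,\Pi(t-n-1)\le Ce^{-(\theta-\theta')R}K(t).
$$
Letting $t\to\infty$ and then $R\to\infty$ proves the claim.

Suppose $\bar\mu g_\lambda\in\cS$. Here $o(v)$ means $o(1)$. By (\ref{gY}),
$$
\log\Pi(a(x))=\log\bar\mu(x)=w(a(x))-\lambda a(x)+o(1)
$$
for a flat $w$. By (\ref{gap}) the gaps in the set $a(E)$ tend to $0$, so $\Pi\in\cL(\lambda)$. Take $K=\Pi$. Then (\ref{conv}) and dominated convergence give $F(t)\sim E(e^{\lambda Y})\Pi(t)$, and so $F\in\cL(\lambda)$.

Conversely, suppose $F\in\cL(\lambda)$. By Chebyshev's inequality there is $R$ with $\Pi(t)\le2F(t-R)\le CF(t)$, so we may take $K=F$. By Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $\Pi(t+s)/F(t)$ converges for all $s$. The limit $\Pi_\infty(s)$ is non-increasing and at most $Ce^{-\lambda s}$. By (\ref{dom}) and (\ref{conv}),
$$
E\big(\Pi_\infty(s-Y)\big)=e^{-\lambda s},\qquad s\in\bR.
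$$
Thus the bounded function $e^{\lambda s}\Pi_\infty(s)-1/E(e^{\lambda Y})$ has zero convolution with the density of $e^{\lambda y}P(Y\in dy)$. That density is integrable, and its Fourier transform has no zero. By Wiener's theorem the bounded function vanishes a.e., and then everywhere, since $\Pi_\infty$ is monotone. Therefore $F(t)\sim E(e^{\lambda Y})\Pi(t)$. With (\ref{gY}), this gives $H(x)=W(a(x))+o(1)$. Since $a_\lambda-a$ is bounded, (\ref{HW}) follows.
\end{proof}

\begin{thm}\label{main}
Assume {\rm (I)--(III)}. Let $\mu$ be a probability measure on $E$ and $0<\lambda<\lambda_0$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\mu_t\to\nu_\lambda$ weakly;
\item[\textup{(b)}] $\mu_t\to\nu_\lambda$ in total variation;
\item[\textup{(c)}] $\bar\mu/\bar\nu_\lambda\in\cS$, that is, {\rm (\ref{crit})} holds;
\item[\textup{(d)}] $\bar\mu g_\lambda\in\cS$.
\end{enumerate}
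Moreover, $\mu_t$ escapes if and only if $\bar\mu\in\cS$.
\end{thm}

\begin{proof}
Propositions \ref{red} and \ref{taub} give the equivalence of (a), (b) and (d). They also give the last assertion, because $g_0=1$. For $\mu=\nu_\lambda$ we have $W\equiv0$, and (\ref{HW}) becomes
\begin{equation}\label{nug}
\bar\nu_\lambda(x)g_\lambda(x)=e^{o(v(x))}.
\end{equation}
Hence (c) and (d) are equivalent.
\end{proof}

\begin{cor}\label{ext}
Let $0<\lambda<\lambda_0$.
\begin{enumerate}
\item[\textup{(i)}] If $v(\infty)<\infty$, then $\mu\in\cD(\nu_\lambda)$ if and only if $u\mapsto\mu(\{x:e^{a(x)}\ge u\})$ is regularly varying with index $-\lambda$.
\item[\textup{(ii)}] If $\liminf_{x\to\infty}v(x)/a(x)>0$, then $\mu\in\cD(\nu_\lambda)$ if and only if $\log\bar\mu(x)\sim\log\bar\nu_\lambda(x)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) was shown in Case 2 of Proposition \ref{taub}. In (ii) we have $v\asymp a$ at infinity, so $\cS$ consists of the functions $e^{o(a(x))}$. Moreover $-\log\bar\nu_\lambda\asymp a$ by (\ref{c1}) and (\ref{nug}).
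\end{proof}

We turn to the minimal QSD. In the presence of a spectral gap, we reduce the problem to a non-minimal one for $X^{(b)}$ by changing the initial distribution.

\begin{thm}\label{minimal}
Assume {\rm (I)--(III)}.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $\lambda_0$ is an isolated point of the spectrum, and let $\phi_0>0$ be the normalized ground state. Then $\mu\in\cD(\nu_{\lambda_0})$ if and only if the function $M(x)=\int\phi_0(x\wedge y)\mu(dy)$ belongs to $\cS$.
\item[\textup{(ii)}] Suppose that $\liminf_{x\to\infty}v(x)/a(x)>0$. Then $\mu\in\cD(\nu_{\lambda_0})$ if and only if $\int g_\theta\,d\mu<\infty$ for all $\theta<\lambda_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $b\in E$. A unit vector $u\in L^2(m)$ vanishing on $(0,b]$ satisfies $(u,\phi_0)_m^2\le\int_{(b,\infty)}\phi_0^2dm<1$. Since $\lambda_0$ is simple and isolated, the bottom of the spectrum of $X^{(b)}$ is strictly larger than $\lambda_0$. So Proposition \ref{taub} applies to $X^{(b)}$ with $\lambda=\lambda_0$. The mean and variance functions of $X^{(b)}$ are $a-a(b)$ and $v-v(b)$, and they define the same class $\cS$.

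The identity $\phi_0=\lambda_0G_0\phi_0$ shows that $\phi_0$ is non-decreasing and solves $d\phi_0'=-\lambda_0\phi_0\,dm$. The transform of $X$ by $e^{\lambda_0t}\phi_0(X_t)/\phi_0(X_0)$ is irreducible and has the finite invariant measure $\phi_0^2m$ (cf. \cite{T}). It therefore hits $b$ almost surely, which means that
\begin{equation}\label{gb}
\bE_x(e^{\lambda_0\sigma_b})=\phi_0(x)/\phi_0(b),\qquad x\ge b.
\end{equation}
For $y\ge b$, let $\nu^y$ be the QSD of $X^{(y)}$ with rate $\lambda_0$. Put
$$
\mu^*=\int\nu^{y\vee b}\,\mu(dy),\qquad F^*(t)=\bP_{\mu^*}(t<\sigma_b).
$$
By Proposition \ref{taub} and (\ref{gb}), $F^*\in\cL(\lambda_0)$ if and only if $\bar\mu^*\phi_0\in\cS$. It remains to compare $\bar\mu^*\phi_0$ with $M$, and $F^*$ with $F$.

By (F3), $\nu^y=\lambda_0\psi^ym$ on $(y,\infty)$, where
$$
\psi^y(x)=\phi_0(y)\phi_0(x)\int_y^x\phi_0(z)^{-2}dz
$$
is the solution with value $0$ and right derivative $1$ at $y$. For $x>y$ we have $\bar\nu^y(x)=(\psi^y)'(x-)$, and so
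$$
\frac{\bar\nu^y(x)\phi_0(x)}{\phi_0(y)}=1+\phi_0(x)\phi_0'(x-)\int_y^x\phi_0(z)^{-2}dz.
$$
This lies between $1$ and its value at $y=b$. The latter is $e^{o(v(x))}$, by (\ref{gb}) and (\ref{nug}) for $X^{(b)}$. For $x\le y$ we have $\bar\nu^y(x)=1$. Integrating in $y$, we find
$$
\bar\mu^*(x)\phi_0(x)=e^{o(v(x))}\int\phi_0(x\wedge(y\vee b))\mu(dy)=e^{o(v(x))}(M(x)+c_1)
$$
with a constant $c_1\ge0$. Since $M$ is positive and non-decreasing, $(M+c_1)/M$ has a positive finite limit. Hence $\bar\mu^*\phi_0\in\cS$ if and only if $M\in\cS$.

Next, put $\omega(du)=e^{\lambda_0u}\bP_\mu(X_0>b,\ \sigma_b\in du)$, and for $u\in\bR$ put
$$
k(u)=e^{\lambda_0u}\bP_b(u<\zeta),\qquad k^*(u)=e^{\lambda_0u}\wedge1.
$$
Under $\bP_{\nu^y}$ the time $\sigma_y$ is exponential with rate $\lambda_0$. By the strong Markov property and Lemma \ref{dec},
$$
e^{\lambda_0t}F(t)=c_2+o(1)+k*\omega(t),\qquad e^{\lambda_0t}F^*(t)=\mu((0,b])+k^**\omega(t),
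$$
where $c_2\ge0$, and $c_2>0$ if $\mu((0,b])>0$. Both kernels are continuous and positive, equal $e^{\lambda_0u}$ for $u\le0$, and have a positive finite limit at $+\infty$. If $\omega$ is finite, both expressions have positive limits, so $F$ and $F^*$ are both in $\cL(\lambda_0)$.

If $\omega$ is infinite, the constant terms are negligible. It then suffices to show, for any kernel $k$ with the properties just listed, that $k*\omega\in\cL(0)$ if and only if $\Omega(t)=\omega([0,t])$ is in $\cL(0)$. Let $K$ be one of these two functions, and suppose $K\in\cL(0)$. In either case $\Omega\le CK$. Regard $\omega_t=\omega(t+\cdot)/K(t)$ as a measure on $[-\infty,\infty)$. For $u\ge0$ we have
$$
\limsup_{t\to\infty}\omega_t([-\infty,u])\le C,\qquad\omega_t([-\infty,u])\le Ce^{\lambda_0u/2},
$$
where the second bound holds for all large $t$, uniformly in $u$, by (\ref{potter}). So along subsequences $\omega_t$ converges vaguely to a finite measure $\omega_\infty$ on $[-\infty,\infty)$, and
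$$
\frac{k*\omega(t+s)}{K(t)}\longrightarrow\int k(s-u)\,\omega_\infty(du),\qquad s\in\bR.
$$
If $K=\Omega$, then $\omega_\infty=\delta_{-\infty}$. If $K=k*\omega$, the last integral equals $1$ for all $s$. Letting $s\to-\infty$ and $s\to+\infty$, we then see that $\omega_\infty(\{-\infty\})$ and the total mass of $\omega_\infty$ both equal $1/k(\infty)$. In both cases $k*\omega\sim k(\infty)\Omega$, and (i) is proved.

(ii) The condition is necessary, because $F\in\cL(\lambda_0)$ implies $F(t)=e^{-\lambda_0t+o(t)}$. For sufficiency, let $0<\theta<\theta'<\lambda_0$ and $y=x_\theta(t)$. For large $t$ we have $v(y)\ge ct$, where $c>0$ does not depend on $\theta'$. Since $\Lambda_y''\ge v(y)$ on $[0,\lambda_0)$,
$$
\Lambda_y(\theta')-\Lambda_y(\theta)\ge(\theta'-\theta)t+\tfrac12(\theta'-\theta)^2ct.
$$
The ratio $g_\theta/g_{\theta'}$ is non-increasing, so
$$
\bP_\mu(X_0\ge y,\ t<\zeta)\le e^{-\theta t}\frac{g_\theta(y)}{g_{\theta'}(y)}\int g_{\theta'}d\mu\le e^{-(\theta'+c(\theta'-\theta)^2/2)t}\int g_{\theta'}d\mu.
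$$
For $\theta'$ close to $\lambda_0$ the last rate exceeds $\lambda_0$, whereas $F(t)\ge e^{-\lambda_0t-o(t)}$ by Lemma \ref{dec}. Hence, given $t<\zeta$, we have $\Theta(X_0,t)\ge\theta$ with probability tending to $1$. Lemma \ref{haz} and Proposition \ref{red} give $\mu\in\cD(\nu_{\lambda_0})$.
\end{proof}

\begin{rem}\label{left}\rm
By the criteria of Kac and Krein (see \cite{KW}), (II) means that $x\bar m(x)$ is bounded, and the spectrum is discrete if $x\bar m(x)\to0$ as $x\to\infty$. In the latter case Theorem \ref{minimal}(i) applies. If $\liminf_{x\to\infty}x\bar m(x)>0$, then (ii) applies, by (\ref{av}). So both hypotheses can fail only if
$$
0=\liminf_{x\to\infty}x\bar m(x)<\limsup_{x\to\infty}x\bar m(x).
$$
When they do, $G_0$ is not compact, and so $v(\infty)=\infty$. Then (\ref{conc}) with $\lambda=\lambda_0$ is still necessary and sufficient for $\mu\in\cD(\nu_{\lambda_0})$, but we have not turned it into an explicit condition on $\bar\mu$. Theorem \ref{main} has no such exception.
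\end{rem}

When $v(\infty)=\infty$, we can also describe $\mu_t$ for initial distributions that lie in no domain of attraction. Let $\nu_0$ denote the zero measure.

\begin{thm}\label{moving}
Assume {\rm (I)--(III)} and $v(\infty)=\infty$. For $b,R\in E$,
$$
\lim_{t\to\infty}\ \sup_{x\ge b}\ \sup_{B\subset(0,R]}\big|\bP_x(X_t\in B\,|\,t<\zeta)-\nu_{\Theta(x,t)}(B)\big|=0.
$$
Consequently, for every $\mu$ and every bounded Borel set $B$,
$$
\mu_t(B)=\bE_\mu\big(\nu_{\Theta(X_0,t)}(B)\,\big|\,t<\zeta\big)+o(1).
$$
\end{thm}

\begin{proof}
Take $t_n\to\infty$ and $y_n\ge b$ such that $\theta_n=\Theta(y_n,t_n)\to\lambda$. Suppose $\lambda>0$. By (\ref{unif}) with $u=-1$, Lemma \ref{seq} applies to the conditional law of $X_{t_n-1}$ under $\bP_{y_n}$. It also applies to $\nu_{\theta_n}$. Hence both measures in the first assertion converge to $\nu_\lambda$ in total variation. If $\lambda=0$, the same argument with $u=0$ shows that both give vanishing mass to $(0,R]$. The second assertion follows by integration, where the event $\{X_0<b\}$ is treated as in Lemma \ref{haz}.
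\end{proof}

In the examples we return to the original coordinates.

\begin{exmp}\label{power}\rm
Let $dX_t=dB_t-q(X_t)dt$ on $(0,\infty)$, and put $Q(x)=\int_0^xq(y)dy$. Then (\ref{av}) reads
\begin{equation}\label{sde}
a'(x)=2\int_x^\infty e^{2Q(x)-2Q(y)}dy,\qquad v'(x)=2\int_x^\infty a'(y)^2e^{2Q(x)-2Q(y)}dy.
\end{equation}
Take $q(x)=cx^\alpha$ with $c>0$ and $0<\alpha\le1$. Integration by parts gives $a'=1/q+O(x^{-1-2\alpha})$ and $v'\sim q^{-3}$. Conditions (I)--(III) hold, and the spectrum is discrete. By (\ref{c1}), the increments of $\log g_\lambda-\lambda a$ are bounded by a multiple of those of $v$. As $v'/a'\to0$, it is a flat function of $a$. Hence, for $\alpha<1$ and $0<\lambda<\lambda_0$, we have $\mu\in\cD(\nu_\lambda)$ if and only if, for some flat $w$,
$$
\log\bar\mu(x)=-\frac{\lambda x^{1-\alpha}}{c(1-\alpha)}+w(x^{1-\alpha})+
\begin{cases}
o(x^{1-3\alpha}),&0<\alpha<1/3,\\
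o(\log x),&\alpha=1/3,\\
o(1),&1/3<\alpha<1.
\end{cases}
$$
For instance, the law with $\bar\mu=\exp(-\lambda a+\lambda\sin a)$ is attracted to $\nu_\lambda$ exactly when $\alpha\le1/3$.

For $\alpha=1$, the Ornstein--Uhlenbeck process, $\lambda_0=c$ and $\phi_0(x)$ is a multiple of $x$. For $\lambda<c$, we have $\mu\in\cD(\nu_\lambda)$ if and only if $\bar\mu$ is regularly varying with index $-\lambda/c$. Moreover, $\mu\in\cD(\nu_c)$ if and only if $\int_0^x\bar\mu(y)dy$ is slowly varying. Compare the sufficient conditions in \cite{LS}.
\end{exmp}

\begin{exmp}\rm
Let $q$ be continuous on $[0,\infty)$ with $q\le K$ for some $K>0$, and suppose that $X$ satisfies our assumptions. By (\ref{sde}), $a'\ge1/K$ and $v'\ge a'/K^2$. So Corollary \ref{ext}(ii) and Theorem \ref{minimal}(ii) determine all domains of attraction, however $q$ oscillates.

For $q\equiv c$ we have $\lambda_0=c^2/2$ and $\log g_\lambda(x)=(c-\sqrt{c^2-2\lambda})x$. Thus, for $\lambda<\lambda_0$, $\mu\in\cD(\nu_\lambda)$ if and only if
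$$
\lim_{x\to\infty}\frac1x\log\bar\mu(x)=-c+\sqrt{c^2-2\lambda},
$$
and $\mu\in\cD(\nu_{\lambda_0})$ if and only if $\limsup_{x\to\infty}x^{-1}\log\bar\mu(x)\le-c$. For the sufficiency, compare \cite{MPS}, \cite{LB}.
\end{exmp}

\begin{exmp}\rm
Let $X$ be a birth and death process with bounded rates, certain absorption and $\lambda_0>0$. Then $a(n+1)-a(n)$ is bounded away from $0$. So (III) holds, and $\liminf v(n)/a(n)>0$ by (\ref{gap}). Again all domains of attraction are determined.

For constant birth rate $\beta$ and death rate $\delta>\beta$, we have $g_\lambda(n)=z_\lambda^n$, where $z_\lambda$ is the smaller root of $\beta z^2-(\beta+\delta-\lambda)z+\delta=0$. For $\lambda<\lambda_0$, $\mu\in\cD(\nu_\lambda)$ if and only if $\bar\mu(n)^{1/n}\to1/z_\lambda$. Also $\mu\in\cD(\nu_{\lambda_0})$ if and only if $\limsup_{n\to\infty}\bar\mu(n)^{1/n}\le\sqrt{\beta/\delta}$.
\end{exmp}

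\end{document}
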